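\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\uh}{\hat{\mathbf{u}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vb}{\bar{\mathbf{v}}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eb}{\bar{\mathbf{e}}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\lam}{\boldsymbol{\lambda}}
\newcommand{\dt}{\delta t}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short error analysis of the bi-projection method]{A short error analysis of the bi-projection method for Bingham flows with variable density, viscosity and yield stress}
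\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the error estimate of Chalayer, Chupin and Dubois for the bi-projection scheme, a time discretization of incompressible Bingham flows with variable density, viscosity and yield stress. The fractional steps are rewritten, without any remainder, as an implicit Euler step with a modified non-negative mass operator. In this form the pressure and the plastic tensor play the same role, and one polarization identity accounts for both. One comparison inequality gives the bounds on the density as well as its error. The estimate then follows from a single explicit recursion. The argument requires no restriction on the time step or on the two numerical parameters, and the initial pressure need not be accurate.
\end{abstract}

\maketitle

\section{Introduction}

Muds, pastes and dense granular media deform only where the stress reaches a critical value. When such a material shares a domain with another fluid, as in the collapse of a granular column in air \cite{CDPR}, the density, the viscosity and the yield stress all vary in space and time. The Bingham law is the simplest description of this behaviour. It is multivalued in the rigid zones, which is why it is classically written as a variational inequality \cite{DL} and solved by duality methods (see \cite{DGG} for a review).

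The bi-projection scheme was introduced by Chupin and Dubois \cite{CD} for homogeneous fluids. It combines a pressure-correction step with a pointwise projection for the plastic tensor. This projection involves a step length $r$ and, following \cite{DGG}, a relaxation parameter $\theta$. Chalayer, Chupin and Dubois \cite{CCD} extended the scheme to variable coefficients by means of the splitting of Guermond and Salgado \cite{GS09,GS11}. Their main result \cite[Theorem 5]{CCD} states that, for a regular solution, the velocity error satisfies
\begin{equation}\label{goal}
\max_{n\le N}\|\uu(t_n)-\uu^n\|^2+\dt\sum_{n=1}^{N}\|\uu(t_n)-\uu^n\|_1^2\le C\dt\,(\dt+\theta),
\end{equation}
provided that $\dt<1/6$, $\theta<1/2$, $r$ is fixed and small enough, and the initial pressure is accurate to order $\dt$ in $H^1$. Later analyses for variable density and viscosity concern other schemes; see \cite{EBCP} for stability results and \cite{CG} for error estimates under hypotheses on the discrete density. We know of no proof of \eqref{goal} other than the original one.

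That proof has three parts. A vanishing-viscosity argument bounds the density. A second such argument and a Gronwall lemma estimate the density error. The velocity error is then estimated in seven steps. There the pressure equation is tested three times, with second differences in time; the square of a four-term expression is expanded for the plastic tensor; four remainders are estimated, and those containing derivatives of the discrete density require an integration by parts. The first time step is treated apart, and a second Gronwall argument concludes.

The purpose of the present paper is to prove \eqref{goal} without most of these steps. Let $Q$ be the orthogonal projection onto gradients. The main observation is that the scheme is \emph{exactly} an implicit Euler scheme for the velocity, the pressure and the plastic tensor, in which the density in front of the time difference is replaced by the operator
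\[
M^n=\rho^n-\rho_1Q\ge0,
\]
where $\rho_1$ is the lower bound of the density. Neither an extrapolated pressure nor a derivative of the discrete density remains in the momentum equation. The pressure and the plastic tensor form a single multiplier, whose contribution to the energy balance is given by monotonicity. What is left is one residual, which H\"older's inequality bounds directly. As a by-product, all four conditions listed after \eqref{goal} are dispensed with.

The tools come from earlier work. The same algebra is known in convex optimization, where primal-dual iterations with extrapolation are read as implicit iterations in a modified metric \cite{CP,HY,ZBO}. The view of the pressure step as a perturbed incompressibility constraint is that of \cite{GS09}, and the convective form of the discrete inertia terms appears in \cite{PS}. Adding two variational inequalities is the classical uniqueness argument of \cite{DL}. For the density we use Stampacchia's truncation as in \cite[Proposition 2]{CCD}, but at a variable level. Finally, comparing the discrete solution with an arbitrary state follows the relative energy method, see for instance \cite{GHMN}. No result of \cite{CCD} is used.

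Section 2 recalls the model and Section 3 fixes the notation. Section 4 describes the scheme and derives the comparison principle and the implicit form. The energy inequality is proved in Section 5 and the error estimate in Section 6.

\section{The Bingham model with variable density}

\subsection{The equations}

Let $T>0$ and let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$. The density $\rho$, the velocity $\uu$, the pressure $p$ and the plastic tensor $\Sig$ satisfy, in $(0,T)\times\Omega$,
\begin{equation}\label{model}
\begin{cases}
\partial_t\rho+\uu\cdot\nabla\rho=0,\\
\rho\,(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla p=\Div\big(2\mu(\rho)\DD\uu+\alpha(\rho)\Sig\big),\\
\Div\uu=0,\qquad \uu|_\Gamma=0.
\end{cases}
\end{equation}
Here $\DD\uu$ is the symmetric part of $\nabla\uu$, and $\mu>0$ and $\alpha\ge0$ are $\mathcal C^1$ functions. The initial data satisfy
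\begin{equation}\label{data}
0<\rho_1\le\rho_0\le\rho_2,\qquad \uu_0\in H^1_0(\Omega)^3,\qquad\Div\uu_0=0,
\end{equation}
with constants $\rho_1,\rho_2$. As in \cite{CCD}, we consider a solution with $\rho_1\le\rho\le\rho_2$. On $[\rho_1,\rho_2]$ the functions $\mu$ and $\alpha$ are Lipschitz, and $\mu\ge\mu_1$ for some $\mu_1>0$.

For tensors we write $\mathbf A:\mathbf B=\sum_{i,j}A_{ij}B_{ij}$ and $|\mathbf A|^2=\frac12\mathbf A:\mathbf A$. Let $\Lambda$ be the closed convex set of symmetric, trace-free tensors $\lam$ with $|\lam|\le1$. The Bingham law is
\begin{equation}\label{law}
\Sig\in\Lambda,\qquad \Sig=\DD\uu/|\DD\uu|\quad\text{wherever }\DD\uu\ne0.
\end{equation}

\subsection{A formulation by inequalities}

For $\lam\in\Lambda$, the law \eqref{law} gives $\DD\uu:\lam\le2|\DD\uu|=\DD\uu:\Sig$. Hence
\begin{equation}\label{VI}
\DD\uu:(\Sig-\lam)\ge0\qquad\text{for all }\lam\in\Lambda.
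\end{equation}
The orthogonal projection $\mathbb P$ of $\R^{3\times3}$ onto $\Lambda$ is characterized by a similar inequality: for $\boldsymbol\sigma\in\Lambda$,
\begin{equation}\label{proj}
\boldsymbol\sigma=\mathbb P(\boldsymbol\sigma+\boldsymbol\xi)\quad\Longleftrightarrow\quad\boldsymbol\xi:(\lam-\boldsymbol\sigma)\le0\quad\text{for all }\lam\in\Lambda.
\end{equation}

\section{Preliminaries}

The scalar product of $L^2(\Omega)$ is written $(\cdot,\cdot)$ for scalars, vectors and tensors alike, and $\|\cdot\|$ is always the norm it induces. The $H^1$ norm is $\|\cdot\|_1$, and bold letters denote spaces of vector fields on $\Omega$. We equip $\HH^{-1}$ with the norm $\|\cdot\|_{-1}$ dual to $\|\nabla\cdot\|$ and write $\langle\cdot,\cdot\rangle$ for the duality. Korn's inequality, the embedding $H^1\subset L^6$ and the definition of the divergence give
\begin{equation}\label{basic}
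\|\nabla\vv\|^2\le2\|\DD\vv\|^2\quad(\vv\in\HH^1_0),\qquad
\|\mathbf f\|_{-1}\le C\|\mathbf f\|_{L^{6/5}},\qquad
\|\Div\mathbf F\|_{-1}\le\|\mathbf F\|.
\end{equation}

Let $Q$ be the orthogonal projection of $\LL^2$ onto $\nabla H^1(\Omega)$. It vanishes on divergence-free fields of $\HH^1_0$. To give a meaning to the convective terms, we need to know that $Q$ maps $\HH^1_0$ into $\LL^3$. This is clear when the Neumann problem is $H^2$-regular, which is the setting of \cite{CCD}. It remains true in every bounded Lipschitz domain, since $Q$ is then bounded on $\LL^s$ for $3/2\le s\le3$ \cite{FMM}. Lastly,
\begin{equation}\label{skew}
(\ww\cdot\nabla\psi,\psi)=0\qquad\text{if }\ww\in\LL^3,\quad Q\ww=0,\quad\psi\in H^1(\Omega).
\end{equation}
Indeed, for $\psi\in\mathcal C^\infty(\overline\Omega)$ the left-hand side is $\frac12(\ww,\nabla\psi^2)=0$, and it is continuous in $\psi\in H^1(\Omega)$.

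\section{The bi-projection scheme}

\subsection{The time discretization}

Let $N\ge1$, $\dt=T/N$ and $t_n=n\dt$. Let $r,\theta>0$, and set
\[
\kappa=\theta/r.
\]
The scheme of \cite{CCD} starts from $\rho^0=\rho_0$, $\uu^0=\uh^0=\uu_0$, $q^0=0$, and any $p^0\in H^1(\Omega)$ and $\Sig^0\in L^2(\Omega)^{3\times3}$. One time step has three stages.

First, $\rho^{n+1}$ is the vanishing-viscosity solution of $\rho^{n+1}-\rho^n+\dt\,\uh^n\cdot\nabla\rho^{n+1}=0$. This means that it is a weak limit point in $L^2(\Omega)$, as $\epsilon\to0$, of the solutions $\rho_\epsilon\in H^1(\Omega)$ of
\begin{equation}\label{visc}
(\rho_\epsilon-\rho^n,\psi)+\dt\,(\uh^n\cdot\nabla\rho_\epsilon,\psi)+\epsilon\,\dt\,(\nabla\rho_\epsilon,\nabla\psi)=0\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
Our results hold for any such limit point. We put $\mu^{n+1}=\mu(\rho^{n+1})$ and $\alpha^{n+1}=\alpha(\rho^{n+1})$.

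Second, $\uu^{n+1}\in\HH^1_0$ and $\Sig^{n+1}$ solve
\begin{gather}
\begin{aligned}
\frac1{\dt}\Big[\frac{\rho^{n+1}+\rho^n}2\,\uu^{n+1}-\rho^n\uu^n\Big]&+\frac12\Div(\rho^{n+1}\uh^n)\,\uu^{n+1}+\rho^{n+1}\uh^n\cdot\nabla\uu^{n+1}\\
&+\nabla(p^n+q^n)=\Div\big(2\mu^{n+1}\DD\uu^{n+1}+\alpha^{n+1}\Sig^{n+1}\big),
\end{aligned}\label{mom}\\
\Sig^{n+1}=\mathbb P\big(\Sig^{n+1}+r\alpha^{n+1}\DD\uu^{n+1}+\theta(\Sig^n-\Sig^{n+1})\big).\label{plast}
\end{gather}

Third, $q^{n+1}$ solves $\dt\,\Delta q^{n+1}=\rho_1\Div\uu^{n+1}$ with a homogeneous Neumann condition, and
\[
p^{n+1}=p^n+q^{n+1},\qquad\uh^{n+1}=\uu^{n+1}-\frac{\dt}{\rho_1}\nabla q^{n+1}.
\]
In terms of $Q$, this last stage gives
\begin{equation}\label{Q}
\dt\,\nabla q^n=\rho_1Q\uu^n,\qquad\uh^n=(I-Q)\uu^n.
\end{equation}
These identities also hold for $n=0$, because $Q\uu_0=0$. In particular $\uh^n\in\LL^3$ and $Q\uh^n=0$, so that \eqref{visc} is uniquely solvable by \eqref{skew} and the Lax--Milgram theorem.

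\subsection{A comparison principle for the density}

We write $z^\pm=\max(\pm z,0)$.

\begin{lemma}\label{lem:comp}
The family $(\rho_\epsilon)$ is bounded in $L^2(\Omega)$. For every $\phi\in W^{1,\infty}(\Omega)$ and for both signs,
\begin{equation}\label{comp}
\|(\rho^{n+1}-\phi)^\pm\|\le\|(\rho^n-\phi-\dt\,\uh^n\cdot\nabla\phi)^\pm\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\rho_\epsilon-\phi$ and $f=\rho^n-\phi-\dt\,\uh^n\cdot\nabla\phi$. We take $\psi=z^+$ in \eqref{visc}. Since $z^+\nabla z=z^+\nabla z^+$, identity \eqref{skew} leaves
\[
\|z^+\|^2+\epsilon\,\dt\,\big[\|\nabla z^+\|^2+(\nabla\phi,\nabla z^+)\big]=(f,z^+)\le\tfrac12\|f^+\|^2+\tfrac12\|z^+\|^2.
\]
The bracket is at least $-\frac14\|\nabla\phi\|^2$, so $\|z^+\|^2\le\|f^+\|^2+\frac12\epsilon\,\dt\|\nabla\phi\|^2$. Changing all signs gives the same bound for the negative parts. The choice $\phi=0$ shows that $(\rho_\epsilon)$ is bounded. The maps $z\mapsto\|z^\pm\|$ are convex and continuous, hence weakly lower semicontinuous, and \eqref{comp} follows.
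\end{proof}

With the constants $\phi=\rho_1$ and $\phi=\rho_2$ we obtain, by induction,
\begin{equation}\label{bounds}
\rho_1\le\rho^n\le\rho_2\qquad\text{for all }n.
\end{equation}
For $\psi\in\mathcal C_c^\infty(\Omega)$, all derivatives in \eqref{visc} can be moved onto $\psi$. In the limit we find
\begin{equation}\label{mass}
\dt\,\Div(\rho^{n+1}\uh^n)=\rho^n-\rho^{n+1}
\end{equation}
in the sense of distributions. The divergence which appears on the left of \eqref{mom} is therefore a bounded function. Testing \eqref{mass} with $\vv\cdot\vv$ gives
\begin{equation}\label{transport}
2\dt\,(\rho^{n+1}\uh^n\cdot\nabla\vv,\vv)=\big((\rho^{n+1}-\rho^n)\vv,\vv\big)
\end{equation}
for smooth compactly supported $\vv$, and then for all $\vv\in\HH^1_0$ by density, since $\rho^{n+1}\uh^n\in\LL^3$.

\subsection{The implicit form of the scheme}

Let $M^n\vv=\rho^n\vv-\rho_1Q\vv$. This operator is symmetric on $\LL^2$, and \eqref{bounds} gives
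\begin{equation}\label{M}
(M^n\vv,\vv)=\|\sqrt{\rho^n}\,\vv\|^2-\rho_1\|Q\vv\|^2\ge0.
\end{equation}

\begin{proposition}\label{prop:implicit}
For $0\le n<N$ and all $\lam\in\Lambda$,
\begin{gather}
M^n\frac{\uu^{n+1}-\uu^n}{\dt}+\rho^{n+1}\uh^n\cdot\nabla\uu^{n+1}+\nabla p^{n+1}=\Div\big(2\mu^{n+1}\DD\uu^{n+1}+\alpha^{n+1}\Sig^{n+1}\big),\label{I1}\\
-Q\uu^{n+1}=\frac{\dt}{\rho_1}\nabla(p^n-p^{n+1}),\label{I2}\\
-\alpha^{n+1}\DD\uu^{n+1}:(\lam-\Sig^{n+1})\ge\kappa\,(\Sig^n-\Sig^{n+1}):(\lam-\Sig^{n+1}).\label{I3}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{mass}, the first two terms of \eqref{mom} add up to $\rho^n(\uu^{n+1}-\uu^n)/\dt$. By \eqref{Q},
\[
\nabla(p^n+q^n)=\nabla p^{n+1}-\nabla(q^{n+1}-q^n)=\nabla p^{n+1}-\rho_1Q\,\frac{\uu^{n+1}-\uu^n}{\dt}.
\]
This proves \eqref{I1}. Relation \eqref{I2} restates \eqref{Q}. Applying \eqref{proj} to \eqref{plast} and dividing by $r$ gives \eqref{I3}.
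\end{proof}

\begin{rem}
The second stage is uniquely solvable for all $r,\theta>0$. By \eqref{proj}, relation \eqref{plast} is equivalent to $\Sig^{n+1}=\mathbb P(\Sig^n+\kappa^{-1}\alpha^{n+1}\DD\uu^{n+1})$. Once this is inserted, \eqref{mom} is an equation for $\uu^{n+1}$ alone. Its operator is Lipschitz from $\HH^1_0$ to $\HH^{-1}$, and it is strongly monotone by \eqref{transport}, Korn's inequality and the monotonicity of $\mathbb P$. Such an operator is bijective by the Minty--Browder theorem.
\end{rem}

\section{Stability analysis}

Relations \eqref{I2} and \eqref{I3} have the same structure. We therefore gather a pressure $\pi$ and a tensor $\bS$ into one element of $\LL^2\times L^2(\Omega)^{3\times3}$:
\[
Z(\pi,\bS)=\Big(\frac{\dt}{\sqrt{\rho_1}}\,\nabla\pi,\ \sqrt{\kappa\,\dt}\;\bS\Big),\qquad Z^n=Z(p^n,\Sig^n).
\]
The next result compares one step of the scheme with an arbitrary state that obeys the incompressibility constraint and the Bingham law.

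\begin{theorem}\label{thm:stab}
Let $\vb,\vv\in\HH^1_0$ be divergence free and let $\pi\in H^1(\Omega)$. Let $\bS$ be a measurable $\Lambda$-valued field such that, almost everywhere, $\DD\vv:(\bS-\lam)\ge0$ for all $\lam\in\Lambda$. For $0\le n<N$, set $\eb=\vb-\uu^n$, $\ee=\vv-\uu^{n+1}$, $Z=Z(\pi,\bS)$ and
\begin{equation}\label{res}
\RR=\rho^n\frac{\vv-\vb}{\dt}+\rho^{n+1}\uh^n\cdot\nabla\vv+\nabla\pi-\Div\big(2\mu^{n+1}\DD\vv+\alpha^{n+1}\bS\big).
\end{equation}
Then
\begin{equation}\label{stab}
\|\sqrt{\rho^{n+1}}\,\ee\|^2+\|Z-Z^{n+1}\|^2+4\dt\,\|\sqrt{\mu^{n+1}}\,\DD\ee\|^2\le\|\sqrt{\rho^n}\,\eb\|^2+\|Z-Z^n\|^2+2\dt\,\langle\RR,\ee\rangle.
\end{equation}
\end{theorem}

\begin{proof}
Since $Q\vv=Q\vb=0$, we may replace $\rho^n$ by $M^n$ in \eqref{res}. We subtract \eqref{I1} and test with $2\dt\,\ee$. This gives
\[
A+B+4\dt\,\|\sqrt{\mu^{n+1}}\,\DD\ee\|^2=2\dt\,\langle\RR,\ee\rangle,
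\]
where
\begin{align*}
A&=2\big(M^n(\ee-\eb),\ee\big)+2\dt\,(\rho^{n+1}\uh^n\cdot\nabla\ee,\ee),\\
B&=2\dt\,\big(\ee,\nabla(\pi-p^{n+1})\big)+2\dt\,\big(\alpha^{n+1}\DD\ee,\bS-\Sig^{n+1}\big).
\end{align*}
As $M^n$ is symmetric and non-negative, the first term of $A$ is at least $(M^n\ee,\ee)-(M^n\eb,\eb)$. With \eqref{transport} and \eqref{M}, we get
\[
A\ge\|\sqrt{\rho^{n+1}}\,\ee\|^2-\|\sqrt{\rho^n}\,\eb\|^2-\rho_1\|Q\ee\|^2.
\]
In $B$ we write $\ee=\vv-\uu^{n+1}$. The contribution of $\vv$ is non-negative, because $Q\vv=0$ and $\alpha^{n+1}\DD\vv:(\bS-\Sig^{n+1})\ge0$. To that of $-\uu^{n+1}$ we apply \eqref{I2}, and \eqref{I3} with $\lam=\bS$. Thus
\[
B\ge2(Z^n-Z^{n+1},Z-Z^{n+1})=\|Z-Z^{n+1}\|^2-\|Z-Z^n\|^2+\|Z^{n+1}-Z^n\|^2.
\]
By \eqref{I2} again, $\|Z^{n+1}-Z^n\|^2\ge\rho_1\|Q\uu^{n+1}\|^2=\rho_1\|Q\ee\|^2$. Adding the two lower bounds proves \eqref{stab}.
\end{proof}

\begin{rem}
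If $\vb$, $\vv$, $\pi$ and $\bS$ are all zero, then $\RR=0$. Summing \eqref{stab} over $n$ then gives the stability estimate of \cite[Theorem 3]{CCD}, for all $r,\theta>0$.
\end{rem}

\section{Error analysis}

We make the regularity assumptions of \cite{CCD} on the solution of \eqref{model}--\eqref{law}:
\begin{equation}\label{reg}
\begin{gathered}
\uu,\ \nabla\uu,\ \nabla\rho\in L^\infty(0,T;L^\infty),\qquad\partial_t\uu\in L^\infty(0,T;L^3),\qquad\partial_{tt}\uu\in L^2(0,T;L^{6/5}),\\
\partial_{tt}\rho,\ \partial_t\Sig\in L^2(0,T;L^2),\qquad\partial_tp\in L^2(0,T;H^1).
\end{gathered}
\end{equation}
Of the initialization we only ask that, for some constant $K$,
\begin{equation}\label{init}
\|\nabla(p(0)-p^0)\|+\|\Sig(0)-\Sig^0\|\le K.
\end{equation}
From now on $C$ denotes constants which depend only on $\Omega$, $T$, $\rho_1$, $\rho_2$, $\mu$, $\alpha$, $K$ and the norms in \eqref{reg}. They do not depend on $n$, $\dt$, $r$ or $\theta$.

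By \eqref{reg}, $\uu$ is Lipschitz in time with values in $\LL^3$. So is $\rho$, with values in $L^\infty$, since $\partial_t\rho=-\uu\cdot\nabla\rho$. Hence $\nabla\uu$ and $\nabla\rho$ are weakly-$*$ continuous in $L^\infty$. Moreover $\partial_t\uu$ is continuous in $\LL^{6/5}$, and $\partial_t\rho$, $\nabla p$ and $\Sig$ are continuous in $L^2$. Consequently \eqref{model}, \eqref{VI}, the inclusion $\Sig\in\Lambda$ and the uniform bounds in \eqref{reg} hold at every time.

We set $\varepsilon^n=\rho(t_n)-\rho^n$, $\ee^n=\uu(t_n)-\uu^n$ and $Z(t)=Z(p(t),\Sig(t))$. The total error and the local truncation error are measured by
\begin{align*}
E_n&=\|\varepsilon^n\|^2+\|\sqrt{\rho^n}\,\ee^n\|^2+\|Z(t_n)-Z^n\|^2,\\
\eta_n&=\int_{t_n}^{t_{n+1}}\big(1+\|\partial_{tt}\rho\|+\|\partial_{tt}\uu\|_{L^{6/5}}+\|\nabla\partial_tp\|+\|\partial_t\Sig\|\big)\,dt.
\end{align*}
Assumption \eqref{init} and the Cauchy--Schwarz inequality give
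\begin{equation}\label{start}
E_0\le C\dt\,(\dt+\kappa),\qquad\sum_{n=0}^{N-1}\eta_n^2\le C\dt.
\end{equation}
We abbreviate $d_n=\sqrt{E_n}+\eta_n$, and note that $\dt\le d_n$. In the rest of this section, $\rho$, $\uu$, $p$, $\Sig$ and their derivatives are evaluated at $t_{n+1}$ when no time is indicated.

\subsection{A one-step estimate for the density}

\begin{lemma}\label{lem:dens}
For $0\le n<N$,
\begin{gather}
\|\varepsilon^{n+1}\|\le\|\varepsilon^n\|+C\dt\,d_n,\label{dens}\\
\|\uu-\uh^n\|+\|\rho-\rho^n\|+\|\varepsilon^{n+1}\|\le Cd_n.\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Q}, $\uu-\uh^n=(I-Q)(\uu-\uu^n)$, so $\|\uu-\uh^n\|\le\|\ee^n\|+C\dt\le Cd_n$. Likewise $\|\rho-\rho^n\|\le\|\varepsilon^n\|+C\dt\le Cd_n$. Next we take $\phi=\rho$ in \eqref{comp} and add the squares of the two inequalities. Using $\partial_t\rho+\uu\cdot\nabla\rho=0$, we find
\[
\|\varepsilon^{n+1}\|\le\|\rho-\rho^n+\dt\,\uh^n\cdot\nabla\rho\|
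=\big\|\varepsilon^n+\big(\rho-\rho(t_n)-\dt\,\partial_t\rho\big)+\dt\,(\uh^n-\uu)\cdot\nabla\rho\big\|.
\]
The middle term has norm at most $\dt\,\eta_n$ by Taylor's formula, and the last one at most $C\dt\,d_n$. This proves \eqref{dens}. Since $\dt\le T$, it also completes the proof of \eqref{coef}.
\end{proof}

\subsection{The final estimate}

\begin{theorem}\label{thm:main}
Assume \eqref{data}, \eqref{reg} and \eqref{init}. For every $N\ge1$ and all $r,\theta>0$, the bi-projection scheme satisfies
\[
\max_{n\le N}\Big(\|\uu(t_n)-\uu^n\|^2+\|\rho(t_n)-\rho^n\|^2\Big)+\dt\sum_{n=1}^N\|\uu(t_n)-\uu^n\|_1^2\le C\dt\Big(\dt+\frac\theta r\Big),
\]
with $C$ independent of $\dt$, $r$ and $\theta$.
\end{theorem}

\begin{proof}
By \eqref{VI}, Theorem \ref{thm:stab} applies with $\vb=\uu(t_n)$ and $(\vv,\pi,\bS)=(\uu,p,\Sig)$. Subtracting the exact momentum equation from \eqref{res}, we obtain
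\begin{align*}
\RR={}&\rho^n\Big(\frac{\uu-\uu(t_n)}{\dt}-\partial_t\uu\Big)+(\rho^n-\rho)\,\partial_t\uu+\big(\rho^{n+1}(\uh^n-\uu)-\varepsilon^{n+1}\uu\big)\cdot\nabla\uu\\
&+\Div\Big(2\big(\mu(\rho)-\mu(\rho^{n+1})\big)\DD\uu+\big(\alpha(\rho)-\alpha(\rho^{n+1})\big)\Sig\Big).
\end{align*}
In $\LL^{6/5}$, the first term is bounded by $\rho_2\eta_n$ (Taylor's formula) and the second by $\|\rho-\rho^n\|\,\|\partial_t\uu\|_{L^3}$ (H\"older's inequality). Since $\uu$, $\nabla\uu$ and $\Sig$ are bounded, the third term and the tensor under the divergence are bounded in $L^2$ by $C(\|\uu-\uh^n\|+\|\varepsilon^{n+1}\|)$. Hence $\|\RR\|_{-1}\le Cd_n$ by \eqref{basic} and \eqref{coef}. With the inequalities of Korn and Young, \eqref{stab} becomes
\begin{equation}\label{step}
\begin{aligned}
\|\sqrt{\rho^{n+1}}\,\ee^{n+1}\|^2+\|Z(t_{n+1})-Z^{n+1}\|^2&+\mu_1\dt\,\|\nabla\ee^{n+1}\|^2\\
&\le\|\sqrt{\rho^n}\,\ee^n\|^2+\|Z(t_{n+1})-Z^n\|^2+C\dt\,d_n^2.
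\end{aligned}
\end{equation}
By the triangle inequality and the definitions of $Z$ and $\eta_n$,
\begin{equation}\label{shift}
\|Z(t_{n+1})-Z^n\|\le\|Z(t_n)-Z^n\|+C\sqrt{\dt\,(\dt+\kappa)}\;\eta_n.
\end{equation}
We square \eqref{dens} and \eqref{shift} by means of $(a+b)^2\le(1+\dt)(a^2+b^2/\dt)$ and combine the results with \eqref{step}. As $d_n^2\le2E_n+2\eta_n^2$, this yields
\[
E_{n+1}+\mu_1\dt\,\|\nabla\ee^{n+1}\|^2\le(1+C\dt)\,E_n+C(\dt+\kappa)\,\eta_n^2,\qquad0\le n<N.
\]
By induction and \eqref{start}, for every $n\le N$,
\[
E_n+\mu_1\dt\sum_{k=1}^n\|\nabla\ee^k\|^2\le e^{CT}\Big(E_0+C(\dt+\kappa)\sum_{k=0}^{N-1}\eta_k^2\Big)\le C\dt\,(\dt+\kappa).
\]
The theorem follows from $\rho^n\ge\rho_1$ and Poincar\'e's inequality.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 5]{CCD}. In that statement $r$ and $\Sig^0$ are fixed, and the constant depends on them. The hypothesis $\|p(0)-p^0\|_1\le C\dt$ made there then implies \eqref{init}, and $\dt+\theta/r\le\max(1,1/r)(\dt+\theta)$ gives \eqref{goal}. When $p(0)\in H^1(\Omega)$, condition \eqref{init} also allows the plain choice $p^0=0$, $\Sig^0=0$.
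\end{rem}

\section{Conclusion}

Once the bi-projection scheme is written with the mass operator $\rho^n-\rho_1Q$, its error analysis is that of an implicit Euler scheme: one energy inequality, one residual and one recursion. The density enters through a single comparison inequality, applied to constants for its bounds and to the exact density for its error. The velocity and density errors are of order $\sqrt{\dt(\dt+\theta/r)}$ for every time step and all positive $r$ and $\theta$, so the scheme is of first order as soon as $\theta/r=O(\dt)$.

As in \cite{CCD}, the regularity of the exact solution is an assumption, and the coupled system \eqref{mom}--\eqref{plast} is solved exactly. The condition on $r$ and $\theta$ under which the fixed-point iteration of \cite[Section 4.3]{CCD} is shown to converge concerns that solver, and is not affected by the present analysis.

\end{document}
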